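# The Sharp Collinearity Threshold for Globally Optimal Traps in Elliptic Narrow Capture Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrangements of $N$ small traps that minimize the average mean first passage time (MFPT) in an ellipse have so far been obtained by numerical search or formal asymptotics, so their global optimality is putative. We determine the global optimum rigorously in an explicit range. Let $a>b$ be the semi-axes, let $N\ge2$, and suppose that $N\operatorname{artanh}(b/a)\le\lambda_*$, where $\lambda_*\approx1.107$ is defined by an explicit series. Then the Green's function energy of the traps has a unique global minimizer. It lies on the major axis and solves a strictly convex problem. The constant is sharp: for any $\lambda>\lambda_*$ and large $N$, no arrangement on the major axis is even a local minimizer when $N\operatorname{artanh}(b/a)\ge\lambda$. Uniqueness and collinearity carry over to the exact average MFPT for small traps. We also give a lower bound for the merit function that holds for every $N$ and every eccentricity.

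## 1 Introduction

A Brownian particle with diffusivity $D$ moves in a planar domain $\Omega$ with a reflecting boundary until it meets one of $N$ traps. The traps are non-overlapping disks $\Omega_j\subset\Omega$ of radius $\varepsilon$, with centers $x_j$. The MFPT $u$ satisfies
$$
\Delta u=-\frac1D\ \text{ in }\Omega_0=\Omega\setminus\bigcup_j\Omega_j,\qquad \partial_nu=0\ \text{ on }\partial\Omega,\qquad u=0\ \text{ on each }\partial\Omega_j. \tag{1.1}
$$
The optimization problem is to choose the centers so as to minimize $\bar u=|\Omega|^{-1}\int_{\Omega_0}u$.

For small traps this leads to a discrete energy built from the Neumann Green's function, studied for the disk in Ref. [1]. Iyaniwura, Wong, Macdonald and Ward [2] derived the Green's function of the ellipse. They found numerically that optimal patterns of two to five traps become collinear in thin ellipses, and described these patterns by formal asymptotics. Gilbert and Cheviakov [3] computed putative global optima for $N\le50$ and four eccentricities. Their optima for $N=5$ and $N=10$ at eccentricity $0.995$ lie on the major axis.

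More recently, Chakraborty, Hoskins and Lindsay [4] developed high-order numerical methods for general domains. They remark that the series for the ellipse do not readily yield exact bifurcation values. Grebenkov and Kolokolnikov [5] studied optimal trap densities in the limit of many traps. Transitions from a line to a zigzag are familiar for confined repelling particles [6], and global minimality of one-dimensional patterns in thin domains is known for a nonlocal isoperimetric problem [7]. We know of no earlier proof of global optimality for several traps in a non-circular ellipse.

Let the ellipse have semi-axes $a\ge b$, and put $\xi_b=\operatorname{artanh}(b/a)$, so that its eccentricity is $\kappa=\operatorname{sech}\xi_b$. The function
$$
\sigma(h)=\frac12-4\sum_{n\ge1}\frac{n}{e^{nh}-(-1)^n},\qquad h>0, \tag{1.2}
$$
is strictly increasing and changes sign between $e^{-h}=0.1077$ and $e^{-h}=0.1076$. Its zero $h_*$ therefore lies in $(2.228,2.230)$. Define
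$$
\lambda_*=\frac{\pi^2}{4h_*}\approx1.107 .
$$
We prove that the global optimum is unique and collinear whenever $N\ge2$ and $N\xi_b\le\lambda_*$, and that no larger constant has this property.

Section 2 rewrites the energy as that of a periodic chain in a strip. Section 3 proves an inequality comparing an arbitrary arrangement with a collinear one. Section 4 deduces the global optimum (Theorem 1) and the sharpness of $\lambda_*$ (Theorem 2). Section 5 treats traps of positive radius, and Section 6 discusses the scope of the results.

## 2 The trap interaction energy for the elliptic domain

Let $G$ be the Neumann Green's function: $\Delta G=|\Omega|^{-1}-\delta_{x'}$, $\partial_nG=0$ and $\int_\Omega G=0$. The Green's matrix $\mathcal G$ has off-diagonal entries $G(x_i,x_j)$. Its diagonal entries are the regular parts $\lim_{x\to x_j}[G(x,x_j)+\frac1{2\pi}\log|x-x_j|]$. With $\nu=-1/\log\varepsilon$ and $\mathbf e=(1,\dots,1)^T$, the asymptotic average MFPT $\bar u_0$ and the merit function $q$ of Refs. [2, 3] satisfy
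$$
(\nu^{-1}I+2\pi\mathcal G)\mathcal A=\bar u_0\mathbf e,\quad \mathbf e^T\mathcal A=\frac{|\Omega|}{2\pi D},\quad q=\mathbf e^T\mathcal G\mathcal A,\quad \bar u_0=\frac{|\Omega|}{2\pi D\nu N}+\frac{2\pi}Nq . \tag{2.1}
$$
The global search in Ref. [3] is carried out at $\varepsilon=0$. There $q$ is a positive multiple of the energy
$$
p(x_1,\dots,x_N)=\mathbf e^T\mathcal G\mathbf e .
$$

We regard points as complex numbers. If $\varphi$ maps the ellipse conformally onto the unit disk, then
$$
2\pi G(x,x')=-\log|\varphi(x)-\varphi(x')|-\log|1-\varphi(x)\overline{\varphi(x')}|+O(1). \tag{2.2}
$$
Hence $p\to+\infty$ when two centers merge or one approaches $\partial\Omega$, and $p$ attains its minimum.

### The strip kernel

In the strip $\zeta=s+i\theta$, $|\theta|<\pi/2$, the kernel
$$
\Gamma(\zeta,\zeta')=-\log\Big|4\sinh\frac{\zeta-\zeta'}2\cosh\frac{\zeta-\bar\zeta'}2\Big|
$$
satisfies $\Delta\Gamma=-2\pi\delta_{\zeta'}$ and the Neumann condition. As for quasi-one-dimensional Coulomb systems [8], we separate its linear part. With $d=|s-s'|$, $v=\sin\theta$ and $v'=\sin\theta'$, direct multiplication gives $2\Gamma=P-2d$, where
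$$
P=g(d)-\log(1+X),\qquad X=F(d)(v^2+v'^2)-2B(d)vv', \tag{2.3}
$$
$$
g(d)=-2\log(1-e^{-2d}),\quad F(d)=\frac1{\sinh^2d}=\sum_{n\text{ even}}2ne^{-nd},\quad B(d)=\frac{\cosh d}{\sinh^2d}=\sum_{n\text{ odd}}2ne^{-nd}.
$$
The sums run over positive $n$. The function $g$ is decreasing and convex. Summing geometric series shows that
$$
\sigma(h)=\frac12-2\sum_{m\ge1}F(mh)+2\sum_{m\ge1}(-1)^mB(mh). \tag{2.4}
$$

### The periodic chain

For $a>b$, put
$$
f=\sqrt{a^2-b^2},\qquad\tau=2\xi_b,\qquad\omega=\frac\tau\pi,\qquad L=\frac\pi\omega,\qquad\gamma=\frac{\tau}{\sinh\tau}.
$$
The map $x=f\cos\omega\zeta$ sends the strip onto $\Omega$ and identifies $\zeta$ with the points $\pm\zeta+2nL$. Define even functions $V$ and $W$, vanishing at $0$, by
$$
V''(s)=\frac{4N}L(1-\gamma\cos2\omega s),\qquad W''(\theta)=\frac{4N}L(\gamma\cosh2\omega\theta-1).
$$
Then $V'(s+L)=V'(s)+4N$ and $W'(\pm\pi/2)=0$. For $s,s'\in[0,L]$ we have
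$$
2\pi G=\frac12\sum_{n\in\mathbb Z,\ \pm}P(\zeta,\pm\zeta'+2nL)-2\max(s,s')+\frac{V(s)+W(\theta)+V(s')+W(\theta')}{2N}+\text{const}.
$$
To check this, note that the right side satisfies the Neumann condition and matches in a $C^1$ way under the identifications at $s=0$ and $s=L$. Its Laplacian in $\zeta$ is $2\pi|dx/d\zeta|^2/|\Omega|-2\pi\delta_{\zeta'}$. It is also symmetric in $\zeta,\zeta'$, so it differs from $2\pi G$ by a constant.

Label the traps so that $0\le s_1\le\dots\le s_N\le L$, and extend them to a chain by
$$
\zeta_{1-j}=-\zeta_j,\qquad\zeta_{j+2N}=\zeta_j+2L .
$$
For a chain, $\sum_j$ runs over $1-N\le j\le N$, and $\sum_{i<j}$ runs over $i$ in this range and all $j>i$. Write $d_{ij}=s_j-s_i$, $t_j=v_j^2$, and
$$
\Lambda(\zeta)=\tfrac12\log(\sin^2\omega s+\sinh^2\omega\theta),\qquad \phi(t)=-\tfrac12\log(1-t)-\tfrac t2\ \ge\ \tfrac{t^2}4 .
$$
The singular term of $2\pi G$ contributes $\Lambda-\log\cos\theta$ to the regular part, up to a constant. Therefore $4\pi p=\mathcal E+\text{const}$, where
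$$
\mathcal E(s,\theta)=\sum_j\Big[V(s_j)-(4j-2)s_j+\Lambda(\zeta_j)+W(\theta_j)+\frac{t_j}2+\phi(t_j)\Big]+\sum_{i<j}P_{ij}. \tag{2.5}
$$
At the foci this formula is understood by continuity.

## 3 Global optimization by comparison with a collinear chain

Throughout this section $N\ge2$ and $N\xi_b\le\lambda_*$. The second condition is equivalent to $L\ge2Nh_*$. Fix
$$
h=h_*+\tau^2/10,\qquad\rho=e^{-h}.
$$
Then
$$
\tau\le1.108,\quad\omega^2\le\tfrac18,\quad\gamma\ge0.82,\quad2.228\le h\le2.353,\quad0.095\le\rho\le0.108. \tag{3.1}
$$
The decimal bounds below follow from these ranges. The first three terms of the series for $\sigma'$ give $\sigma'\ge0.49$ on $[h_*,h]$, so
$$
\sigma(h)\ge0.049\,\tau^2. \tag{3.2}
$$

Given a chain, let $\tilde s$ be the sequence nearest to $s$, in the Euclidean norm over one period, among those with
$$
\tilde s_{j+2N}=\tilde s_j+2L,\qquad\tilde s_{j+1}-\tilde s_j\ge h .
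$$
This is a form of isotonic regression [9]. The nearest point is unique, so $\tilde s_{1-j}=-\tilde s_j$. Thus $(\tilde s,0)$ describes $N$ traps on the major axis, and every $\tilde s_j$ is at distance at least $h/2$ from $L\mathbb Z$. Put $w_j=s_j-\tilde s_j$.

**Proposition 1.** *Every arrangement of $N$ distinct centers satisfies*
$$
\mathcal E(s,\theta)\ \ge\ \mathcal E(\tilde s,0)+0.02\sum_jw_j^2+0.003\,\tau^2\sum_j\sin^2\theta_j. \tag{3.3}
$$

By continuity we may assume that all $s_j$ in the chain are distinct. We first bound each pair energy from below, with an error for pairs whose horizontal distance is less than $h$. We then show that the energy released in passing from $s$ to $\tilde s$ exceeds the total error.

### Pair energies

Following the general idea of linear programming bounds [10], we use a positive definite auxiliary kernel:
$$
K(d)=\sum_{n\text{ odd}}2n\,\frac{e^{-n|d-h|}+2e^{-n|d|}+e^{-n|d+h|}}{4\cosh^2(nh/2)} .
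$$
Each term has Fourier transform equal to a positive multiple of $(1+\cos kh)/(n^2+k^2)\ge0$. Applying positive definiteness to long sections of the chain gives
$$
\sum_{i<j}2K(d_{ij})v_iv_j\ge-K(0)\sum_jt_j. \tag{3.4}
$$
Moreover $K=B$ on $[h,\infty)$, and by (2.4),
$$
\tfrac12-K(0)-2\sum_{m\ge1}F(mh)=\sigma(h). \tag{3.5}
$$

Let $\hat g$ equal $g$ on $[h,\infty)$ and the tangent line of $g$ at $h$ on $[0,h]$. Let $\hat F(d)=F(\max(d,h))$. Our lower bounds for $P$ have the form
$$
\underline P=\hat g(d)+2K(d)vv'-(\hat F(d)+\chi)(v^2+v'^2)-A .
$$
For $d\ge h$ we take $A=\chi=0$, and $P\ge\underline P$ follows from $\log(1+X)\le X$.

Call a pair *close* if $d<h$. For a close pair put $\delta=h-d$ and $\alpha=\delta/h$. Let $\psi(\chi)=\chi^2/(0.995(1+\chi))$, and call the error $(A,\chi)$ *admissible* if
$$
0\le\chi\le0.78\,\alpha,\qquad A+2\psi(\chi)\le0.9\,h\alpha^2,\qquad A+2\chi\le1.2\,h\alpha. \tag{3.6}
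$$

**Lemma 1.** *Every close pair satisfies $P\ge\underline P$ with an admissible error.*

*Proof.* Put $M=e^{2\delta/3}/(\cosh h-1)$ and $y=M(\cosh d-1)$, so that $y(F+B)=M$. On $[0,h]$,
$$
K(d)=\sum_{n\text{ odd}}\frac{2n\rho^n}{(1+\rho^n)^2}\big[e^{-n\delta}+(2\rho^n+\rho^{2n})e^{n\delta}\big]. \tag{3.7}
$$
This is log-convex in $\delta$, and $K(0)\le2B(h)\le e^{h/3}B(h)$. Hence $K(d)\le B(h)e^{\delta/3}$. On the other hand,
$$
\partial_\delta\log(yB)=\frac23-\frac{\tanh d}{1+\cosh d}\ge\frac13 ,
$$
so $yB\ge K$. Use $\log(1+X)\le y(1+X)-1-\log y$ and $-2(yB-K)vv'\le(yB-K)(v^2+v'^2)$. This gives $P\ge\underline P$ with
$$
A=y-1-\log y-g(d)+\hat g(d)\qquad\text{and any}\qquad\chi\ge\chi_0:=M-K(d)-F(h).
$$

*Bound on $\chi_0$.* We have $\chi_0=\frac{2\rho}{(1-\rho)^2}(e^{2\delta/3}-1)+K(h)-K(d)$. The $n$th term of (3.7) is at least $2n\rho^ne^{-n\delta}$, so it contributes at most $2n^2\rho^n(1-e^{-\delta})$ to $K(h)-K(d)$. We use this for $n\ge3$ and keep the term $n=1$ exactly. On the range (3.1),
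$$
\frac2{(1-\rho)^2}\le2.52,\qquad\frac{2(2+\rho)}{(1+\rho)^2}\ge3.43,\qquad\frac2{(1+\rho)^2}+\sum_{n\ge3\text{ odd}}2n^2\rho^{n-1}\le1.85 .
$$
The last expression is convex in $\rho$, so only the endpoints need checking. Thus
$$
\chi_0\le\chi_1(\delta):=2.52\rho(e^{2\delta/3}-1)-3.43\rho^2(e^\delta-1)+1.85\rho(1-e^{-\delta}).
$$
The function $e^\delta\chi_1''$ increases on $[0,h]$, because $6.86\rho^{2/3}<1.86$. So $\chi_1$ is first concave and then convex. Also $\chi_1(0)=0$, and
$$
h\chi_1'(0)=h\rho(3.53-3.43\rho)\le0.78,\qquad\chi_1(h)=2.52(\rho^{1/3}-\rho)-1.58\rho(1-\rho)\le0.78 .
$$
Here we used $h\rho\le0.241$ and $\rho^{1/3}\le0.31+1.55\rho$. It follows that $\chi_1\le0.78\alpha$. We take $\chi=0.78\alpha$, for which
$$
2\psi(\chi)\le\frac{0.55\,h\alpha^2}{1+0.78\alpha}. \tag{3.8}
$$

*Bound on $A$.* As a function of $\delta$, $A$ satisfies $A(0)=A'(0)=0$. With $r=e^{-d}\in[\rho,1]$ and $C=2\rho^{1/3}/(1-\rho)^2\le1.2$, we have $y=\frac C2r^{-1/3}(1-r)^2$ and
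$$
A'''=\frac{Cr^{-1/3}}{54}(125r^2-16r-1)+\frac{2r(1-r)}{(1+r)^3}.
$$
Both terms are nonnegative for $r\ge0.18$. For $0.095\le r\le0.18$ the first exceeds $-0.08$ and the second exceeds $0.1$. Hence $A'''\ge0$, and $A/\delta^2$ is nondecreasing.

At $\delta=h/2$ we have $y=\rho^{1/6}/(1+\sqrt\rho)^2\in[0.39,1]$, so $y-1-\log y\le0.332$. Therefore
$$
\frac{4A(h/2)}h\le1.8\,[0.332-2\log(1+\rho)]+8.1\rho^2\le0.35,
$$
the middle expression being largest at $\rho=0.095$. At the endpoint,
$$
\frac{A(h)}h=\frac13+\frac{\log4-1-2\log(1+\rho)}h+\frac{4\rho^2}{1-\rho^2}\le0.48 .
$$
So $A\le0.35h\alpha^2$ for $\alpha\le\frac12$, and $A\le0.48h\alpha^2$ for all $\alpha$. Together with (3.8), this gives (3.6). ∎

### One-trap terms and the foci

At distance at least $h/2$ from $L\mathbb Z$, set $U(s)=V(s)+\log|\sin\omega s|$. On each remaining interval, define $U$ by interpolating $U-2s^2/h$ linearly. Then $U-V$ is even and $L$-periodic.

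**Lemma 2.** *The function $U-2s^2/h$ is concave. Admissible errors can be chosen for the close pairs so that*
$$
\sum_j[V(s_j)+\Lambda(\zeta_j)+W(\theta_j)]+\sum_{i<j}P_{ij}\ \ge\ \sum_j[U(s_j)-0.046\,\tau^2t_j]+\sum_{i<j}\underline P_{ij}.
$$

*Proof.* Since $1/\gamma\ge1+\tau^2/6$, we have $2h_*/(1+\gamma)\ge h_*(1+\frac{\tau^2}{12+\tau^2})\ge h$. Hence $V''\le2(1+\gamma)/h_*\le4/h$ everywhere. For $|s|\le h/2$ we have $\cos2\omega s\ge0.67$, and so $V''\le1/h$ there.

The function $U-2s^2/h$ is thus concave on $[h/2,L-h/2]$ and constant on $[-h/2,h/2]$. Its right derivative at $h/2$ is at most $\frac12+\frac2h-2<0$. Concavity on $\mathbb R$ follows from evenness and the fact that translation by $L$ changes this function by an affine function.

For $0\le z\le1$,
$$
z-\frac{\sinh\tau z}{\sinh\tau}\le\frac{\tau^2}6z(1-z^2),
$$
because the difference of the two sides is convex and vanishes at both ends. With $z=2\theta/\pi$, the left side equals $-LW'(\theta)/(2\pi N)$. Integrating, and using $\cos\theta\le1-z^2$, we get
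$$
W(\theta)\ge-\frac{\pi^2\tau^2}{48h_*}\big[1-(1-z^2)^2\big]\ge-0.093\,\tau^2t .
$$
It remains to gain $0.047\tau^2t$ at each site from the other terms.

For a site at distance at least $h/2$ from $L\mathbb Z$,
$$
V+\Lambda-U\ge\tfrac12\log(1+\omega^2t)\ge\frac{\omega^2t}{2+\omega^2}\ge0.047\,\tau^2t .
$$

Every other site forms a close pair with its mirror image in the nearest point of $L\mathbb Z$. By periodicity, consider the pair $\pm\zeta$ with $0<s<h/2$. Here $d=2s$, $v'=-v$ and $X=t/\sinh^2s$. Since
$$
\frac{\sinh^2\omega\theta}{\sin^2\omega s}\ge\frac{\theta^2}{s^2}\ge X,
$$
we have $2\Lambda+P\ge2\log\sin\omega s+g(d)$. Now use $V''\le1/h$ and $\sin\omega s/\sin(\omega h/2)\ge d/h$ to obtain
$$
2V+2\Lambda+P-2U-\hat g(d)\ge\frac{3(h^2-d^2)}{4h}+k(d)-k(h)-|g'(h)|\delta,
$$
where $k(d)=2\log d+g(d)$. The function $k$ is concave and $k(0)=-2\log2$. So $k(d)-k(h)\ge-\alpha[2\log2h+g(h)]\ge-1.36\delta$. As $|g'(h)|\le0.05$, the right side above is at least $-0.75h\alpha^2$.

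For this pair choose the admissible error $(A,\chi)=(0.75h\alpha^2,0)$. Then $\underline P\le\hat g(d)-A-2K(d)t$. The first term of (3.7) gives $K\ge4\rho\sqrt{2\rho}/(1+\rho)^2\ge0.13\ge0.047\tau^2$. Hence
$$
2V+2\Lambda+P\ge2U+2(0.047\tau^2t)+\underline P .
$$
For all remaining close pairs, use Lemma 1. ∎

### The energy released by the projection

**Lemma 3.** *We have*
$$
\sum_j[U(s_j)-(4j-2)s_j]+\sum_{i<j}\hat g(d_{ij})\ge\mathcal E(\tilde s,0)+\frac2h\sum_jw_j^2 .
$$

*Proof.* The optimality conditions for $\tilde s$ give $w_j=\mu_j-\mu_{j-1}$. The multipliers $\mu_j\ge0$ are periodic and vanish unless $\tilde s_{j+1}-\tilde s_j=h$. Thus every periodic sequence $y_j$ satisfies
$$
\sum_jw_jy_j=-\sum_j\mu_j(y_{j+1}-y_j). \tag{3.9}
$$

For $0\le r\le1$ take $y_j=U'(\tilde s_j+rw_j)-(4j-2)$, with $U'$ the right derivative. When $\mu_j>0$, Lemma 2 gives $y_{j+1}-y_j\le\frac{4r}h(w_{j+1}-w_j)$. Applying (3.9) twice yields $\sum w_jy_j\ge\frac{4r}h\sum w_j^2$. Integration in $r$ shows that the one-trap sum exceeds its value at $\tilde s$ by at least $\frac2h\sum w_j^2$.

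The pair sum is convex on ordered sequences. Its gradient at $\tilde s$ is $Y(\tilde s)$, where
$$
Y_j(s)=\sum_{m\ge1}\big[g'(s_j-s_{j-m})-g'(s_{j+m}-s_j)\big]. \tag{3.10}
$$
We compare the forces at the two ends of an extremal gap (cf. Ref. [11]). If $\mu_j>0$, the gap $\tilde s_{j+1}-\tilde s_j$ is minimal. Then for all $m$,
$$
\tilde s_{j+1}-\tilde s_{j+1-m}\le\tilde s_j-\tilde s_{j-m},\qquad\tilde s_{j+1+m}-\tilde s_{j+1}\ge\tilde s_{j+m}-\tilde s_j .
$$
Since $g'$ increases, $Y_{j+1}\le Y_j$. By (3.9), $\sum w_jY_j\ge0$, so the pair sum is at least its value at $\tilde s$. At $\tilde s$ the two sums add up to $\mathcal E(\tilde s,0)$. ∎

### The total error

**Lemma 4.** *For any admissible errors,*
$$
\sum_{i<j}[A_{ij}+\chi_{ij}(t_i+t_j)]\le0.995\sum_j\phi(t_j)+\frac{1.8}h\sum_jw_j^2, \tag{3.11}
$$
$$
\sum_{i<j}\hat F(d_{ij})(t_i+t_j)\le2\sum_{m\ge1}F(mh)\sum_jt_j+0.005\sum_j\phi(t_j)+\frac{0.15}h\sum_jw_j^2. \tag{3.12}
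$$

*Proof.* Cut the chain at every gap of length at least $h$. Each period contains such a gap, and each close pair lies within one piece. Number the sites of a piece $1,\dots,n$, with $n\ge2$, and let $\alpha_l=1-d_{l,l+1}/h$.

For $\chi\ge0$,
$$
\sup_{0\le t<1}[\chi t-\phi(t)]=\chi-\tfrac12\log(1+2\chi)\le\frac{\chi^2}{1+\chi}.
$$
If $\chi,\chi'$ are the errors of a site with its two neighbors, it follows that
$$
(\chi+\chi')t-0.995\phi(t)\le\psi(\chi+\chi')\le\psi(\chi)+\psi(\chi')+2\chi\chi'/0.995 .
$$
For a close pair with $j\ge i+2$ we use $t_i,t_j\le1$ and $\alpha_{ij}\le\alpha_i+\alpha_{j-1}-1\le\alpha_i\alpha_{j-1}$.

By (3.6), the errors in the piece, less $0.995\sum\phi(t_l)$, are at most
$$
h\Big[0.9\sum_l\alpha_l^2+0.55\sum_l\alpha_l\alpha_{l+1}+1.2\sum_{l<l'}\alpha_l\alpha_{l'}\Big]\le0.9\,h\Big(\sum_l\alpha_l\Big)^2 .
$$
The gaps of $\tilde s$ are at least $h$, so $h\sum\alpha_l\le w_1-w_n$. The last bound is therefore at most $\frac{1.8}h(w_1^2+w_n^2)$. Summing over the pieces proves (3.11).

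In (3.12), adjacent pairs satisfy $\hat F\le F(h)$. For $j=i+m$ with $m\ge2$, put $c_{ij}=(w_i-w_j)_+$, so that $d_{ij}\ge mh-c_{ij}$. Then
$$
\hat F(d_{ij})\le F(mh)+|F'(mh)|\,c_{ij}+\frac{F(h)\,c_{ij}^2}{(m-1)^2h^2}.
$$
This is immediate for $c_{ij}\ge(m-1)h$. It extends to smaller $c_{ij}$ because $F''$ decreases, so the Taylor remainder divided by $c_{ij}^2$ increases with $c_{ij}$.

For each $m$ we have $\sum_ic_{i,i+m}^2\le2\sum_i[(w_i)_+^2+(w_{i+m})_-^2]=2\sum w_j^2$. In the linear term use $c_{ij}(t_i+t_j)\le c_{ij}^2+\frac12(t_i^2+t_j^2)$, and in the quadratic term use $t_i+t_j\le2$. Since $\sum_{m\ge2}|F'(mh)|\le0.0012$, these two terms contribute at most
$$
0.0012\sum_jt_j^2+\Big(0.0024+\frac{2\pi^2F(h)}{3h^2}\Big)\sum_jw_j^2 .
$$
With $F(h)\le0.048$ and $t^2\le4\phi(t)$, this gives (3.12). ∎

*Proof of Proposition 1.* Insert Lemma 2 into (2.5), and apply (3.4) and Lemmas 3 and 4. The terms $\phi(t_j)$ cancel. By (3.5),
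$$
\mathcal E(s,\theta)\ge\mathcal E(\tilde s,0)+\frac{2-1.8-0.15}h\sum_jw_j^2+\big(\sigma(h)-0.046\tau^2\big)\sum_jt_j .
$$
Now use (3.1) and (3.2). ∎

## 4 Optimization results: the collinear range

**Theorem 1.** *Let $N\ge2$ and $N\xi_b\le\lambda_*$. Up to relabeling, $p$ has exactly one global minimizer $\mathbf x^*$. It lies on the major axis strictly between the foci, is symmetric about the center, and has a positive definite Hessian. Writing $x_j^*=f\cos\eta_j$ with $0<\eta_1<\dots<\eta_N<\pi$, we have*
$$
\Big|2\eta_j-\gamma\sin2\eta_j+\frac{\xi_b}N\cot\eta_j-\frac{(2j-1)\pi}N\Big|\le\frac{0.08}N. \tag{4.1}
$$

*Proof.* By Proposition 1, a global minimizer has $\theta=0$ and $s=\tilde s$. So its gaps are at least $h$, and $h/2\le s_j\le L-h/2$ for $1\le j\le N$. The equilibrium equations are
$$
V'(s_j)+\omega\cot\omega s_j+Y_j=4j-2,\qquad|Y_j|\le\sum_{m\ge1}|g'(mh)|\le0.05. \tag{4.2}
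$$
Multiplying by $\pi/(2N)$ gives (4.1), with $\eta_j=\omega s_j$.

The function $Q(s)=V''(s)-\omega^2/\sin^2\omega s$ increases on $(0,L/2]$ and is symmetric about $L/2$. Hence $J=\{s\in(0,L):Q(s)>0\}$ is an interval centered at $L/2$.

Suppose $s_1\le L/2$. Convexity of $V'$ on $[0,L/2]$ and (4.2) give $s_1^2V''(s_1)\ge s_1V'(s_1)\ge1.95s_1-1$. Also $\eta^2/\sin^2\eta\le1+\eta^2$ on $(0,\pi/2]$. Since $s_1\ge1.114$,
$$
s_1^2Q(s_1)\ge1.95s_1-2-\min(s_1^2/8,\ \pi^2/4)>0 .
$$
So $s_1\in J$. Likewise $s_N\in J$ if $s_N\ge L/2$. In every case all of $s_1,\dots,s_N$ lie in $J$.

On the convex set of ordered $N$-tuples in $J$, the function $\mathcal E(s,0)$ has a positive definite Hessian, because $Q>0$ and $g$ is convex. The minimizer is therefore unique, and hence symmetric. The transverse block of the Hessian is positive definite by (3.3). The mixed block vanishes because $\mathcal E$ is even in $\theta$. ∎

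For $\kappa=0.995$ one has $\xi_b<0.1003$. Theorem 1 thus applies to every $2\le N\le11$ at the largest eccentricity considered in Ref. [3].

**Theorem 2.** *For every $\lambda>\lambda_*$ there is an $N_0$ with the following property. If $N\ge N_0$ and $N\xi_b\ge\lambda$, then no arrangement on the major axis is a local minimizer of $p$.*

*Proof.* We use a coordinate that covers the whole major axis. Let $\Psi$ map the strip conformally and bijectively onto $\Omega$, with $\Psi(0)=0$ and $\Psi'(0)>0$. It sends the real line onto the major axis. By Koebe's distortion theorem, $(\log\Psi')'$ and $(\log\Psi')''$ are bounded on that line by absolute constants. Schwarz's lemma gives $\Psi'(0)\ge b/2$.

Put $Z(\zeta)=-|\Omega|^{-1}\int\Gamma(\zeta,\zeta')|\Psi'(\zeta')|^2\,ds'd\theta'$. Then $Z$ is even in $s$ and in $\theta$, satisfies the Neumann condition, and solves $\Delta Z=2|\Psi'|^2/(ab)$. We have $2\pi G=\Gamma+Z(\zeta)+Z(\zeta')+\text{const}$, since the right side is bounded at both ends of the strip and solves the same problem. With sums now over the $N$ traps only,
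$$
2\pi p=\sum_j\big[2NZ(\zeta_j)+\log|\Psi'(\zeta_j)|-\log\cos\theta_j\big]+\sum_{i<j}(P_{ij}-2d_{ij})+\text{const}.
$$

The bounded harmonic function $\partial_\theta\log|\Psi'|=-\partial_s\arg\Psi'$ vanishes at $\theta=0$. It is nonnegative at $\theta=\pi/2$ because $\Omega$ is convex, so it is nonnegative in between. Thus $Z_\theta$ is bounded and subharmonic for $0<\theta<\pi/2$, and it vanishes on both edges. It follows that $Z_\theta\le0$ there. On the real line this gives
$$
Z_{\theta\theta}\le0,\qquad 2NZ_{ss}\ge\frac{4Nb}a\Big(\frac{\Psi'}b\Big)^2. \tag{4.3}
$$

At a local minimizer on the axis, the transverse second variation and (4.3) imply
$$
\frac12\sum_j\big[1-(\log\Psi')''(s_j)\big]v_j^2-\sum_{i<j}X_{ij}\ge0\qquad\text{for all }v\in\mathbb R^N. \tag{4.4}
$$
Taking a single nonzero $v_j$ shows that all gaps exceed an absolute constant $c>0$. The forces $Y_j$, defined by (3.10) with finite sums, are then uniformly bounded. The equilibrium equations read
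$$
2NZ_s(s_j)+(\log\Psi')'(s_j)+Y_j=4j-2N-2. \tag{4.5}
$$

Suppose the theorem fails along a sequence $N\to\infty$. We may assume that $Nb/a\to\mu\in[\lambda,\infty]$. For fixed $m$ and $j=\lfloor N/2\rfloor+m$, equation (4.5) bounds $NZ_s(s_j)$. If $\mu=\infty$, then (4.3) forces $s_j\to0$ for both $m=0$ and $m=1$. This contradicts the gap bound.

So $\mu<\infty$ and $b/a\to0$. By Carathéodory's kernel theorem, $\Psi/b\to2\zeta/\pi$ locally uniformly. Put $h_0=\pi^2/(4\mu)<h_*$. By (4.3), each sequence $s_{\lfloor N/2\rfloor+m}$ is bounded, so along a subsequence they converge to points $\hat s_m$, $m\in\mathbb Z$. The forces converge too, by the gap bound and the exponential decay of $g'$. From (4.3) and (4.5),
$$
\frac4{h_0}(\hat s_{m+1}-\hat s_m)\le4+Y_m(\hat s)-Y_{m+1}(\hat s).
$$
In particular the gaps of $\hat s$ are bounded. Along indices where the gap tends to its supremum, the comparison following (3.10) is reversed and gives $Y_m-Y_{m+1}\le o(1)$. Hence every gap of $\hat s$ is at most $h_0$.

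In (4.4), take alternating values $\pm1$ on $n$ consecutive central sites and zero elsewhere. In the limit,
$$
0\le\frac n2-\sum_{j=1}^n\sum_{i\ne j}F(|\hat s_j-\hat s_i|)+2\sum_{1\le i<j\le n}(-1)^{j-i}B(\hat s_j-\hat s_i). \tag{4.6}
$$
The right side is nondecreasing in each gap. This is clear for the $F$-terms. For an exponential $e^{-kd}$ in the series for $B$, the pairs that cross the gap $(l,l+1)$ contribute
$$
-e^{-k(\hat s_{l+1}-\hat s_l)}\Big(\sum_{i=1}^l(-1)^{l-i}e^{-k(\hat s_l-\hat s_i)}\Big)\Big(\sum_{j=l+1}^n(-1)^{j-l-1}e^{-k(\hat s_j-\hat s_{l+1})}\Big).
$$
Both alternating sums are nonnegative and independent of that gap, which proves the claim.

We may therefore enlarge all gaps to $h_0$. By (2.4), inequality (4.6) gives $0\le n\sigma(h_0)+O(1)$. This is false for large $n$, because $\sigma(h_0)<0$. ∎

## 5 Traps of positive radius

**Theorem 3.** *Let $N\ge2$ and $N\xi_b\le\lambda_*$. For all sufficiently small $\varepsilon$, the exact average MFPT $\bar u$ of problem (1.1) has, up to relabeling, a unique global minimizer among all non-overlapping arrangements. Its centers lie exactly on the major axis and tend to $\mathbf x^*$ as $\varepsilon\to0$.*

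*Proof.* Put $H_\varepsilon=D\bar u/|\Omega|-1/(2\pi\nu N)$. Take weights $m_j=1/N+\nu c_j$, with bounded $c_j$ and $\sum c_j=0$. The function $Du/|\Omega|+\sum_im_iG(\cdot,x_i)$ is harmonic in $\Omega_0$ and satisfies the Neumann condition. It therefore lies between its extreme values on the trap boundaries. Integrating over $\Omega_0$ shows that, up to $O(\varepsilon^2|\log\varepsilon|)$, the quantity $H_\varepsilon$ lies between the minimum and maximum of
$$
\frac{c_j}{2\pi}+m_j\Big[G(x,x_j)+\frac1{2\pi}\log|x-x_j|\Big]+\sum_{i\ne j}m_iG(x,x_i),\qquad x\in\partial\Omega_j,\ \ 1\le j\le N. \tag{5.1}
$$
The choice $c_j=2\pi[p/N^2-(\mathcal G\mathbf e)_j/N]$ gives
$$
H_\varepsilon=p/N^2+O(\nu), \tag{5.2}
$$
uniformly on compact sets of distinct interior centers.

Suppose next that, as $\varepsilon\to0$, the center $x_1$ approaches another center or the boundary. By (2.2), the Green's function terms in (5.1) are uniformly bounded below, and for $j=1$ their sum tends to $+\infty$. Take $c_j=c$ for $j\ge2$ and $c_1=-(N-1)c$, with $c$ arbitrarily large. This shows that $H_\varepsilon\to+\infty$. Together with (5.2) and Theorem 1, it follows that global minimizers exist for small $\varepsilon$ and converge to $\mathbf x^*$.

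We now upgrade (5.2) to $C^2$ convergence on a small ball $\mathcal B$ centered at $\mathbf x^*$. Pull (1.1) back by the map $x\mapsto x+\sum_j\beta_j(x)(x_j-x_j^*)$. Here the $\beta_j$ are fixed smooth cutoffs with disjoint supports in $\Omega$, and $\beta_j=1$ near $x_j^*$. Work in the space of functions $\varphi\in H^1(\Omega)$ that vanish on the traps centered at $\mathbf x^*$, with norm $\|\nabla\varphi\|_2$. Then $D\int u=\langle\ell,S^{-1}\ell\rangle$, where $S$ represents the pulled-back Dirichlet form and $\ell$ is integration against the Jacobian.

The operators $S$ and $S^{-1}$, and their derivatives of each fixed order in the centers, are bounded independently of $\varepsilon$. The functional $\ell$ and its derivatives have norm $O(\nu^{-1/2})$, because
$$
\Big(\int|\varphi|\Big)^2\le D|\Omega|\,\bar u(\mathbf x^*)\,\|\nabla\varphi\|_2^2 .
$$
Hence $\|H_\varepsilon-p/N^2\|_{C^5(\mathcal B)}=O(\nu^{-1})$. Interpolation with (5.2) gives $\|H_\varepsilon-p/N^2\|_{C^2(\mathcal B)}=O(\nu^{1/5})$.

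By Theorem 1, $H_\varepsilon$ is then strictly convex on $\mathcal B$, so the minimizer is unique. Reflection in the major axis preserves both $\mathcal B$ and $H_\varepsilon$. It must therefore fix each optimal center. ∎

Outside the collinear range, the optimal value can still be bounded. The next statement adapts the screening-disk bound for jellium [12, 13] to the merit function (2.1).

**Proposition 2.** *Let $r_0=\sqrt{|\Omega|/(\pi N)}$. For every ellipse, every $N$ and all non-overlapping traps,*
$$
q\ge\frac{|\Omega|}{4\pi^2D}\Big(\log r_0-\frac34\Big). \tag{5.3}
$$

*Proof.* Let $\mu$ be the signed measure of total mass one that spreads the mass $2\pi D\mathcal A_j/|\Omega|$ uniformly over $\partial\Omega_j$. The mean value property and (2.1) give
$$
\iint G\,d\mu\,d\mu=\frac{D\bar u_0}{|\Omega|}+\frac{\varepsilon^2}{2|\Omega|}.
$$
By Dirichlet's principle, the left side is at least $2\int\varphi\,d\mu-\frac2{|\Omega|}\int_\Omega\varphi-\int_\Omega|\nabla\varphi|^2$ for every Lipschitz function $\varphi$. Let $r$ be the distance to the nearest center, and take
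$$
\varphi=\frac1{2\pi N}\Big[\log\frac{r_0}{\max(r,\varepsilon)}+\frac{r^2-r_0^2}{2r_0^2}\Big]\ \text{ for }r\le r_0,\qquad\varphi=0\ \text{ otherwise}.
$$
This function has the same value on all trap boundaries and is nonnegative for $r\ge\varepsilon$. Each trap lies in its own Voronoi cell. So the two area integrals over each cell are at most the corresponding radial integrals over a full disk of radius $r_0$. Evaluating these gives the lower bound $\frac1{2\pi N}(\log\frac{r_0}\varepsilon-\frac34)+\frac{\varepsilon^2}{2|\Omega|}$. By (2.1), this is (5.3). ∎

For $|\Omega|=\pi$ and $D=1$ the bound reads $q\ge-\frac{\log N}{8\pi}-\frac3{16\pi}$. At $N=50$ it is approximately $-0.2153$. The four values tabulated in Ref. [3] range from $-0.2144$ to $-0.2126$, so each is within $1.3\%$ of the true minimum.

## 6 Discussion

In the range $\kappa\ge\operatorname{sech}(\lambda_*/N)$, the search over $2N$ coordinates reduces to a strictly convex problem on the major axis, whose solution satisfies (4.1). The constant $\lambda_*$ marks the loss of linear stability of the central traps to an alternating transverse displacement. Theorems 1 and 2 show that, for large $N$, global optimality and local stability of the collinear pattern end at the same limiting value of $N\xi_b$. A thin ellipse thus accommodates about $1.107\,a/b$ optimally placed traps on its axis.

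Several questions remain open. For a fixed small $N$, the collinear pattern may stay optimal somewhat beyond $N\xi_b=\lambda_*$. The range of radii in Theorem 3 is not explicit, so that theorem does not settle a prescribed radius such as $\varepsilon=0.05$. Above the threshold we have bounded the optimal value but have not identified the minimizers, and the instability in Theorem 2 suggests a central zigzag with collinear ends. For traps of unequal sizes, the order of the traps along the axis would also have to be optimized.
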